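\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{Deep lines and the centerflat conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the following conjecture of Bukh, Matou\v{s}ek, and Nivasch: \emph{For every probability measure on $\rr^d$ and every $k<d$, there is a $k$-flat such that each halfspace containing it has measure at least $(k+1)/(d+k+1)$.}

For lines, the conjecture holds if and only if $d\le 3$. It also fails for each fixed $k\ge 1$, and for each fixed codimension $d-k\ge 3$, once $d$ is large.

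In the opposite direction, a parity argument shows that for $d\ge3$ there is always a line of depth at least $2/(2d-1)$. This improves a bound of Magazinov and P\'or.
\end{abstract}

\maketitle

\section{Introduction}

Many results of discrete geometry locate an object in the middle of a measure. The model is Rado's centerpoint theorem \cite{Rado}: \textit{for every probability measure on $\rr^d$ there is a point such that each closed halfspace containing it has measure at least $1/(d+1)$.}

A line lies in fewer halfspaces than a point, so we expect a better constant for lines, and a still better one for flats of higher dimension. The \textbf{depth} of a flat is the infimum of the measures of the closed halfspaces that contain it. For $0\le k<d$, let $\tau(d,k)$ be the supremum of the numbers $\theta$ such that every Borel probability measure on $\rr^d$ has a $k$-flat of depth at least $\theta$. Applying Rado's theorem to a projection gives $\tau(d,k)\ge 1/(d-k+1)$, which is sharp for $k=0$ and $k=d-1$.

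In their work on stabbing simplices, Bukh, Matou\v{s}ek, and Nivasch \cite{BMN10} used equipartitions by fans to prove $\tau(d,d-2)\ge (d-1)/(2d-1)$. They proposed a formula that covers these three cases. It is known as the centerflat conjecture, or the centerline conjecture when $k=1$; see also \cite[Section 4.2]{BS}.

\begin{conjecture}\label{conj}
For all $0\le k<d$ we have $\displaystyle \tau(d,k)\ge \frac{k+1}{d+k+1}$.
\end{conjecture}

The original statement concerns sets of $n$ points and allows an additive error $O(1)$. A large random sample approximates a measure uniformly on halfspaces, so a counterexample for measures is also one for point sets.

\subsection{Our results}

We decide the centerline conjecture in every dimension.

\begin{theorem}\label{thm:lines}
For every $d\ge 4$ we have $\tau(d,1)<2/(d+2)$. Hence Conjecture~\ref{conj} holds for lines if and only if $d\le 3$. In the first case that fails, $\tau(4,1)\le 8/25$.
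\end{theorem}

In high dimension the conjecture is off by a constant factor, for every fixed $k\ge 1$.

\begin{theorem}\label{thm:flats}
For all $1\le k<d$,
\[
\tau(d,k)\le \frac{k+9/11}{d+1}.
\]
In particular, Conjecture~\ref{conj} fails whenever $k\ge1$ and $d\ge k(11k+9)/2$.
\end{theorem}

For flats of fixed codimension the conjecture predicts depth $1/2-O(1/d)$. Here even the exponent is wrong.

\begin{theorem}\label{thm:codim}
For every $m\ge 3$ there is $c_m>0$ such that, for all large $d$,
\[
\tau(d,d-m)\le \frac12-c_m\,(d\log d)^{-\frac{m}{2m-2}}.
\]
\end{theorem}

Thus points, hyperplanes, and flats of codimension two are the only families of fixed dimension or codimension for which the conjecture holds for all $d$. We also improve the guarantee for lines.

\begin{theorem}\label{thm:lower}
For $d\ge 3$, every probability measure on $\rr^d$ has a line of depth at least $2/(2d-1)$.
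\end{theorem}

Let us compare these statements with the best earlier results that we know.

\begin{itemize}
\item Bukh and Nivasch \cite{BN} proved $\tau(d,1)\le 2/(d+2)$, which matches the conjectured value. Theorem~\ref{thm:lines} improves this for every $d\ge4$. Theorem~\ref{thm:flats} lowers the leading constant from $2$ to $20/11$.
\item Magazinov and P\'or \cite{MP} proved $\tau(d,1)\ge \frac1d+\frac1{3d^3}$ for $d\ge3$, and Blagojevi\'c, Karasev, and Magazinov \cite{BKM} gave a version for several measures. The bound in Theorem~\ref{thm:lower} exceeds $\frac1d+\frac1{2d^2}$. For $d=3$ it is the sharp value $2/5$ of \cite{BMN10,BN}.
\item Klartag's theorem on nearly radial marginals \cite{Klartag} implies that $\tau(d,d-m)\to 1/2$ for fixed $m$. Theorem~\ref{thm:codim} limits the speed of this convergence.
\end{itemize}

We do not determine $\tau(d,1)$ for $d\ge 4$, and our counterexamples do not cover all pairs with $2\le k\le d-3$.

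\begin{question}
Is $\liminf_{d\to\infty} d\,\tau(d,1)>1$? Does Conjecture~\ref{conj} fail whenever $1\le k\le d-3$?
\end{question}

\subsection{Notation}

\begin{itemize}
\item $Q_d=[0,1]^d$, and $\pi\colon Q_{d+1}\to Q_d$ forgets the last coordinate.
\item For a probability measure $\mu$ and any set $P\subset\rr^d$, we write $\dep_\mu(P)$ for the infimum of $\mu(\{f\ge0\})$ over the nonzero affine functions $f$ that are nonnegative on $P$. Constant functions are allowed, so the empty set has depth $0$. For flats this is the depth defined above.
\end{itemize}

\subsection{Summary}

Our arguments have parallels in the work of Hubard and Sober\'on on bisections \cite{HS}. Their method has two halves. One first studies very degenerate measures, such as thin needles or small generic clusters, on which the problem becomes discrete. One then follows a finite set of objects through a deformation and keeps track of a parity.

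Our counterexamples also use degenerate measures. In Section~\ref{sec:grid} we repeatedly replace the points of a measure by parallel needles. The result is a continuous form of the \emph{stretched grid} of \cite{BMN11}, and the halfspaces we use correspond to the stair-halfspaces of \cite{BN}. What is new is the analysis, which tracks the depth of a segment together with the depths of its endpoints.

In Section~\ref{sec:proof} we deduce Theorems~\ref{thm:lines} and~\ref{thm:flats}, and we use a parity count, in the spirit of the second half of their method, to prove Theorem~\ref{thm:lower}. In Section~\ref{sec:codim} we prove Theorem~\ref{thm:codim} with generic clusters and a Fourier argument from discrepancy theory.

\section{The stretched grid revisited}\label{sec:grid}

In this section we build our measures and obtain a short proof of the bound of Bukh and Nivasch. The next section sharpens this proof. As in \cite{BN}, only the part of a flat inside a box matters.

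\begin{lemma}\label{lem:cube}
If $\mu$ is supported on $Q_d$ and $L$ is a flat of dimension less than $d$, then $\dep_\mu(L)\le\dep_\mu(L\cap Q_d)$.
\end{lemma}

\begin{proof}
Let $f\ge0$ on $L\cap Q_d$ and let $\eta>0$. The compact convex set $Q_d\cap\{f\le-\eta\}$ is disjoint from $L$, so some closed halfspace contains $L$ and misses it. This halfspace has measure at most $\mu(\{f>-\eta\})$. Now let $\eta\to0$.
\end{proof}

For $T>0$, let $\nu_T$ be the law of $e^{-T\xi}$, where $\xi$ is uniform on $[0,1]$. This is our needle. The \textbf{load} of a point $(z,t)\in Q_d\times[0,1]$ is $\nu_T([t,1])$, the mass of the needle above it.

\begin{lemma}\label{lem:needle}
Let $\mu$ be an absolutely continuous probability measure on $Q_d$ (the point mass if $d=0$), and let $\eps>0$. If $T$ is large enough, then $\mu'=\mu\times\nu_T$ has the following properties for all $P\subset Q_{d+1}$ and $p\in[0,1]$.
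\begin{enumerate}
\item[(a)] If every point of $P$ has load at least $p$, then
\[\dep_{\mu'}(P)\le(1-p)\dep_\mu(\pi P)+\eps.\]
\item[(b)] If $P^*$ is the set of points of $P$ with load greater than $p$, then
\[\dep_{\mu'}(P)\le p+(1-p)\dep_\mu(\pi P^*)+\eps.\]
\item[(c)] If $P$ is compact and convex, and $p$ is its smallest load, then there is a compact convex set $F\subset Q_d$, possibly empty, with $\dim F<\dim P$ and
\[\dep_{\mu'}(P)\le p+(1-p)\dep_\mu(F)+\eps.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Normalize affine functions on $\rr^d$ by $\max_{Q_d}|f|=1$. They form a compact set, so there is $\eta\in(0,1)$ such that $\mu(\{|f|\le2\eta\})\le\eps/2$ for all of them. Take $T$ so large that $\log(2/\eta^2)\le \eps T/2$. Then every interval of positive numbers whose endpoints have ratio at most $2/\eta^2$ has $\nu_T$-measure at most $\eps/2$. Put $t_p=e^{-Tp}$, so that $\nu_T([t_p,1])=p$. In each case we turn a function $f$ on $\rr^d$ into a function $g$ that is nonnegative on $P$.

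(a) Let $f\ge0$ on $\pi P$, and put $g(z,t)=f(z)+\eta-\eta t/t_p$. On $P$ we have $t\le t_p$, so $g\ge0$. Any point of $Q_{d+1}$ with $g\ge0$ satisfies $f\ge-\eta$ and $t\le 2t_p/\eta$. Therefore
\[\mu'(\{g\ge0\})\le(1-p)\mu(\{f\ge0\})+\eps.\]

Parts (b) and (c) are trivial for $p=1$, so assume $p<1$.

(b) Let $f\ge0$ on $\pi P^*$, and put $g=f+t/t_p$. The points of $P\setminus P^*$ have $t\ge t_p$, so $g\ge0$ on $P$. Any point with $g\ge0$ satisfies $t\ge\eta t_p$ or $f\ge-\eta$. Therefore
\[\mu'(\{g\ge0\})\le p+(1-p)\mu(\{f\ge0\})+\eps.\]

(c) Let $a\in P$ have load $p$, so its last coordinate is $t_p$. Put $\lambda=\eta/2$ and $F=\pi(P\cap\{t=\lambda t_p\})$. This section of $P$ lies in a hyperplane that misses $a$, so $\dim F<\dim P$. Let $f\ge0$ on $F$, and put $g=f+\eta+t/(\lambda t_p)$.

Consider $b=(z,t)\in P$. If $t\ge\lambda t_p$, then $g(b)\ge0$. Otherwise the section contains $(1-\lambda')b+\lambda'a$ for some $0\le\lambda'\le\lambda$. Then $f(z)\ge-2\lambda=-\eta$, and again $g(b)\ge0$. Any point with $g\ge0$ satisfies $t\ge\eta\lambda t_p$ or $f\ge-2\eta$, and we conclude as in (b).
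\end{proof}

For each $\eps>0$, start with the point mass $\mu_0^\eps$ on $Q_0$, and obtain $\mu_{d+1}^\eps$ from $\mu_d^\eps$ by Lemma~\ref{lem:needle}. Define
\[
\sigma(d,k)=\limsup_{\eps\to0}\ \sup_P\ \dep_{\mu_d^\eps}(P),
\]
where $P$ ranges over the compact convex subsets of $Q_d$ of dimension at most $k$. By Lemma~\ref{lem:cube}, we have $\tau(d,k)\le\sigma(d,k)$ for $k<d$.

We say that a triple $(s,x,y)$ is \textbf{attainable in dimension $d$} if it is the limit of
\[
\big(\dep\{a_j,b_j\},\ \dep\{a_j\},\ \dep\{b_j\}\big)
\]
for some points $a_j,b_j\in Q_d$, where the depths refer to $\mu_d^{\eps_j}$ and $\eps_j\to0$. Such a triple satisfies $0\le x,y\le s\le1$, and it remains attainable if we exchange $x$ and $y$. A segment has the same depth as its pair of endpoints. Hence $\sigma(d,1)$ is the supremum of $s$ over the attainable triples.

\begin{lemma}\label{lem:parent}
Let $(s,x,y)$ be attainable in dimension $d+1$. After possibly exchanging $x$ and $y$, there are a triple $(s_0,x_0,y_0)$ attainable in dimension $d$ and numbers $0\le w\le u\le1$ such that
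\begin{align}
s&\le u, & s&\le(1-w)s_0, & s&\le w+(1-w)x_0,\label{eq:s}\\
y&\le w, & y&\le(1-w)y_0, & x&\le(1-u)x_0.\label{eq:xy}
\end{align}
Moreover,
\begin{equation}\label{eq:elim}
s(1-x_0)\le s_0(1-s).
\end{equation}
\end{lemma}

We call $(s_0,x_0,y_0)$ a \textbf{parent} of $(s,x,y)$.

\begin{proof}
Pass to a subsequence, and exchange the points if necessary, so that the load $u_j$ of $a_j$ is always at least the load $w_j$ of $b_j$. We may also assume that $u_j\to u$ and $w_j\to w$, and that the triples of $\pi a_j,\pi b_j$ converge to some $(s_0,x_0,y_0)$.

For \eqref{eq:s}, apply Lemma~\ref{lem:needle} to $\{a_j,b_j\}$. We use (b) with $p=u_j$, then (a) with $p=w_j$, then (b) with $p=w_j$. For \eqref{eq:xy}, apply (b) and (a) to $\{b_j\}$ with $p=w_j$, and (a) to $\{a_j\}$ with $p=u_j$. Finally, \eqref{eq:s} gives $s(1-x_0)\le s_0(1-w)(1-x_0)\le s_0(1-s)$.
\end{proof}

The next lemma says that a deep segment cannot have a very deep endpoint.

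\begin{lemma}\label{lem:basic}
If $(s,x,y)$ is attainable in dimension $d$, then $s+d\max(x,y)\le1$. In particular, $x,y\le1/(d+1)$.
\end{lemma}

\begin{proof}
The second statement follows from the first because $x,y\le s$. The first is clear for $d=0$. If it holds in dimension $d$, then in dimension $d+1$ Lemma~\ref{lem:parent} gives
\begin{align*}
s+(d+1)x&\le u+(1-u)(d+1)x_0\le1,\\
s+(d+1)y&\le w+(1-w)(s_0+dy_0)\le1.\qedhere
\end{align*}
\end{proof}

Let $d\ge1$, and take a triple attainable in dimension $d+1$ with $s>0$. Then $s_0>0$, and by \eqref{eq:elim} and Lemma~\ref{lem:basic},
\[
\frac1s\ge1+\frac{1-x_0}{s_0}\ge1+\frac1d+\frac{d-1}{d}\cdot\frac1{s_0}.
\]
In terms of the excess $e_d=1/\sigma(d,1)-(d+2)/2$, this gives
\begin{equation}\label{eq:excess}
d\,e_{d+1}\ge(d-1)\,e_d\qquad(d\ge1).
\end{equation}
So $e_d\ge0$ for $d\ge2$. We have recovered the bound of Bukh and Nivasch:
\begin{equation}\label{eq:BN}
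\sigma(d,1)\le\frac2{d+2}\qquad(d\ge2).
\end{equation}

\section{Proofs}\label{sec:proof}

\subsection{Lines in dimension four}

By \eqref{eq:excess}, once the excess is positive it stays positive. It is therefore enough to treat one dimension.

\begin{lemma}\label{lem:four}
We have $\sigma(4,1)\le8/25$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
Lemma~\ref{lem:four} says that $e_4\ge1/8$. By \eqref{eq:excess}, for every $d\ge4$,
\[
\frac1{\tau(d,1)}\ge\frac{d+2}2+\frac3{8(d-1)}.
\]
The conjecture holds for $d=2$, by taking a halving line, and for $d=3$, by \cite{BMN10} or by Theorem~\ref{thm:lower}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:four}]
Suppose that some triple attainable in dimension $4$ has first entry greater than $8/25$. By \eqref{eq:elim}, its parent $(s_3,x_3,y_3)$ satisfies
\[
\max(x_3,y_3)+\tfrac{17}8s_3>1.
\]
Exchange $x_3$ and $y_3$ if necessary, and let $(s,x,y)$ be a parent of $(s_3,x_3,y_3)$, with numbers $w\le u$. This parent is attainable in dimension $2$. By \eqref{eq:BN} and Lemma~\ref{lem:basic},
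\begin{equation}\label{eq:plane}
s\le\tfrac12,\qquad x,y\le\tfrac{1-s}2.
\end{equation}

\textbf{Case 1: $x_3+\frac{17}8s_3>1$.}
We have $x_3\le(1-u)x\le(1-s_3)x$, and hence $(1-s_3)(1-x)<\frac98s_3$. Multiply by $1-x$ and use \eqref{eq:elim} in the form $s_3(1-x)\le s(1-s_3)$. We get
\[
(1-x)^2<\tfrac98s.
\]
For $x\le1/4$ this contradicts $s\le1/2$. For $x\ge1/4$ it contradicts $s\le1-2x$, because
\[
(1-x)^2-\tfrac98(1-2x)=\big(x-\tfrac14\big)\big(x+\tfrac12\big)\ge0.
\]

\textbf{Case 2: $y_3+\frac{17}8s_3>1$.}
By \eqref{eq:s} and \eqref{eq:xy}, the left side is at most $w+\frac{17}8(1-w)s$. Writing it as $y_3+s_3+\frac98s_3$, we see that it is also at most $w+(1-w)(y+x+\frac98s)$. Therefore
\begin{equation}\label{eq:case2}
s>\tfrac8{17},\qquad x+y+\tfrac98s>1.
\end{equation}
Both \eqref{eq:plane} and \eqref{eq:case2} are symmetric in $x$ and $y$. So we may assume that $(s,x,y)$, in this order, has a parent $(s_0,x_0,y_0)$ in dimension $1$. Then $s\le(1-y)s_0$ and $x\le(1-s)x_0$, while $x_0\le1-s_0$ by Lemma~\ref{lem:basic}. Hence
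\[
x+y\le y+(1-s)\Big(1-\frac s{1-y}\Big).
\]
The right side is nondecreasing in $y$ on $[0,1/2]$, since $s(1-s)\le1/4\le(1-y)^2$ there. We evaluate it at $y=(1-s)/2$ and use $s>8/17$:
\[
x+y\le(1-s)\Big(\frac12+\frac{1-s}{1+s}\Big)\le(1-s)\Big(\frac12+\frac9{25}\Big)\le\frac78(1-s).
\]
Thus $x+y+\frac98s\le\frac78+\frac s4\le1$, which contradicts \eqref{eq:case2}.
\end{proof}

\subsection{Lines and flats in high dimension}

To gain a constant factor, we carry more inequalities through the induction.

\begin{lemma}\label{lem:linear}
Let $(s,x,y)$ be attainable in dimension $d$, and put $(S,X,Y)=(d+1)(s,x,y)$. Then
\begin{enumerate}
\item[(i)] $S+2X+2Y\le5$;
\item[(ii)] $6S+5X\le15$ and $6S+5Y\le15$, if $d\ge2$;
\item[(iii)] $11S\le20$, if $d\ge2$.
\end{enumerate}
\end{lemma}

We first explain how the lemma gives the bound for all flats.

\begin{proof}[Proof of Theorem~\ref{thm:flats}]
Put $c=9/11$. We show by induction on $d$ that $\sigma(d,k)\le(k+c)/(d+1)$ for $1\le k<d$. For $k=1$ this is Lemma~\ref{lem:linear}(iii). For $k=d-1$ it holds because a subset of a hyperplane has depth at most $1/2$ for an absolutely continuous measure.

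It remains to bound $\sigma(d+1,k)$ for $2\le k<d$. By parts (a) and (c) of Lemma~\ref{lem:needle} and the induction hypothesis,
\[
\sigma(d+1,k)\le\max_{0\le p\le1}\ \min\Big\{(1-p)\frac{k+c}{d+1},\ \ p+(1-p)\frac{k-1+c}{d+1}\Big\}.
\]
The first expression decreases with $p$ and the second increases. At $p=1/(d+2)$ both equal $(k+c)/(d+2)$, which completes the induction.

Finally, $\frac{k+c}{d+1}<\frac{k+1}{d+k+1}$ is equivalent to $d+1>k(11k+9)/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
We always have $X,Y\le1$, by Lemma~\ref{lem:basic}. We also have $S\le2$, by \eqref{eq:BN} if $d\ge2$ and trivially otherwise. Statement (i) is clear for $d=0$. Statements (ii) and (iii) hold for $d=2$, where $S\le3/2$. We continue by induction, so $d\ge1$ in the proof of (i), and $d\ge3$ in the proofs of (ii) and (iii).

The statements are symmetric in $X$ and $Y$, and they are trivial when $S\le1$. So assume $S>1$, and take a parent $(s_0,x_0,y_0)$ with numbers $w\le u$. Put
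\[
\beta=1-(d+1)w,\qquad \widehat X=(d+1)(1-w)x_0,\qquad t=S-1+\beta.
\]
By \eqref{eq:s} and \eqref{eq:xy}, we have $\widehat X\ge X$, $\widehat X\ge t$, and $Y\le1-\beta$. Also, $(S,\widehat X,Y)$ is bounded coordinatewise by $(1+\beta/d)\cdot d\,(s_0,x_0,y_0)$. Therefore
\begin{equation}\label{eq:inherit}
\begin{gathered}
(S,\widehat X,Y)\text{ satisfies the inequalities known for the parent,}\\
\text{with their right sides multiplied by }1+\beta/d.
\end{gathered}
\end{equation}
If $\beta\le0$ we are done. Assume $\beta>0$, so that $t>0$. Since $(d+1)u\ge S>1$, we have $X\le(d+1)(1-u)x_0\le dx_0$. It follows that
\begin{equation}\label{eq:gain}
\widehat X-X\ge(d+1)(u-w)x_0\ge tx_0\ge tX/d.
\end{equation}

\textbf{Proof of (i).}
Suppose that $S+2X+2Y>5$. Then $S>3-2X+2\beta$. This gives $t>2-2X+3\beta$ and, since $S\le2$, also $X>\frac12+\beta$. The function $2X(2-2X+3\beta)$ is concave in $X$. Its values at $X=\frac12+\beta$ and $X=1$ are $(1+2\beta)(1+\beta)$ and $6\beta$, and both are at least $5\beta$. Hence $2tX\ge5\beta$. Now \eqref{eq:gain} gives $S+2\widehat X+2Y>5+5\beta/d$, contrary to \eqref{eq:inherit}.

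\textbf{Proof of (ii).}
By \eqref{eq:inherit} we have $S+2t+2Y\le5+5\beta/d$. Since $d\ge3$,
\[
3S+2Y\le7-2\beta+5\beta/d\le7.
\]
Thus $6S+5Y\le14+Y\le15$.

Now suppose that $6S+5X>15$, so that $S>5/3$. The parent satisfies $s_0+(d-1)x_0\le1$. Multiplying by $(d+1)(1-w)=d+1-S+t$, we get $S+(d-1)t\le d+1-S+t$. So $(d-2)t\le d+1-2S<d-2$, and $t<1$. Consequently $(3-X)t\le3-X\le\frac92-\frac52X$, and
\[
3\beta=3t+3-3S<3t-\tfrac92+\tfrac52X\le tX.
\]
Now \eqref{eq:gain} gives $6S+5\widehat X>15+15\beta/d$, contrary to \eqref{eq:inherit}.

\textbf{Proof of (iii).}
By \eqref{eq:inherit} we have $6S+5t\le15+15\beta/d$. Since $d\ge3$, this gives $11S\le20-5\beta+15\beta/d\le20$.
\end{proof}

\subsection{Deforming the direction of a line}\label{sec:parity}

We turn to Theorem~\ref{thm:lower}. If no line is deep, we attach a set of $d$ objects to each direction and follow them as the direction moves. Magazinov and P\'or \cite{MP} argue along the same outline. Our gain comes from the way the objects are identified, in Lemma~\ref{lem:classes}. The contradiction will come from a classical parity count.

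\begin{lemma}\label{lem:parity}
Every continuous map $g\colon S^{d-1}\to\rr^d$ with $g(v)\perp v$ and $g(-v)=g(v)$ has a zero.
\end{lemma}

\begin{proof}
These maps are the sections of a vector bundle of rank $d-1$ over the closed $(d-1)$-manifold $\rr P^{d-1}$. For a fixed unit vector $e$, the section $v\mapsto e-\langle e,v\rangle v$ has exactly one zero on $\rr P^{d-1}$, and it is transversal. The zeros of a generic deformation between two transversal sections form a compact $1$-manifold, which has an even number of endpoints. So every transversal section has an odd number of zeros. A section without zeros could be smoothed to one that violates this.
\end{proof}

Let $d\ge3$ and $\theta=2/(2d-1)$. This value is chosen so that
\begin{equation}\label{eq:theta}
d\theta-1=\frac\theta2=1-(d-1)\theta.
\end{equation}
For the rest of this subsection, $\mu$ has a positive density, and we suppose that every line has depth less than $\theta$.

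Fix $v\in S^{d-1}$. The depth of the line $c+\rr v$, for $c\in v^\perp$, is continuous in $(c,v)$ and tends to $0$ uniformly as $|c|\to\infty$. Let $c(v)$ be a point that maximizes it. For a unit vector $a\perp v$, put
\[
H_a=\{z:\langle a,z-c(v)\rangle\ge0\},
\]
and let $U_v$ be the set of those $a$ with $\mu(H_a)<\theta$.

If a subset of $U_v$ has $0$ in its convex hull, its halfspaces cover $\rr^d$. Since $(d-1)\theta<1$, it has at least $d$ elements. We call it a \textbf{cover} if it has exactly $d$. By Carath\'eodory's theorem, every subset of $U_v$ with $0$ in its convex hull contains a cover. By minimality, each cover is the vertex set of a simplex in $v^\perp$ with $0$ in its interior.

\begin{lemma}\label{lem:center}
The set $U_v$ contains a cover. The point $c(v)$ is unique and depends continuously on $v$.
\end{lemma}

\begin{proof}
Let $M\subset U_v$ be the compact set of vectors $a$ that minimize $\mu(H_a)$. If $0\notin\conv M$, there is $z\perp v$ with $\langle a,z\rangle<0$ on a closed neighborhood of $M$. Moving $c(v)$ slightly in the direction $z$ strictly increases $\mu(H_a)$ on this neighborhood, and keeps it above the old minimum elsewhere. This contradicts the choice of $c(v)$. So $M$ contains a cover.

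Any other line of direction $v$ lies in the interior of a halfspace of this cover. As the density is positive, that line has strictly smaller depth. This proves uniqueness, and continuity follows by compactness.
\end{proof}

We say that $a,a'\in U_v$ are \textbf{linked} if $\mu(H_a\cap H_{a'})>\theta/2$.

\begin{lemma}\label{lem:classes}
Being linked is an equivalence relation on $U_v$ with exactly $d$ classes. Every cover has one element in each class.
\end{lemma}

\begin{proof}
Let $\{a_1,\dots,a_d\}$ be a cover. For $i\ne j$, \eqref{eq:theta} gives
\[
\mu(H_{a_i}\cap H_{a_j})\le\sum_{l=1}^d\mu(H_{a_l})-1<\frac\theta2.
\]
So distinct members of a cover are never linked.

The $d$ cones spanned by all but one of the $a_i$ fill $v^\perp$. Hence, for every $a\in U_v$, there is an index $i$ such that replacing $a_i$ by $a$ gives a cover. Both $H_a$ and $H_{a_i}$ then contain
\[
R_i=\rr^d\setminus\bigcup_{j\ne i}H_{a_j},
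\]
which has measure greater than $\theta/2$ by \eqref{eq:theta}. So $a$ is linked to $a_i$ and to itself. It is not linked to any other $a_j$, since they lie in a common cover. Thus every element of $U_v$ lies in some cover, and it is linked to exactly one member of any given cover, which it can replace.

Finally, let $a$ and $a''$ both be linked to $a'$. Take a cover with $a_1=a'$. Both $a$ and $a''$ can replace $a_1$, so $H_a\cap H_{a''}$ contains $R_1$. This proves transitivity, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower} for positive densities]
We keep the assumptions above and let $v$ move. A cover at $v_0$ extends to continuous unit vectors $a_1(v),\dots,a_d(v)\perp v$. By Lemma~\ref{lem:center}, these still form a cover for $v$ near $v_0$, and so they label the classes of $U_v$. Being linked is an open condition. Hence two such labelings differ by a locally constant permutation.

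The classes therefore form a $d$-sheeted covering space of $S^{d-1}$. This covering is trivial because $d\ge3$. Choose one sheet, and let $C_v\subset U_v$ be the class that it selects. Gluing the local vectors $a_i(v)\in C_v$ with a partition of unity gives a continuous map $g_0$ with $g_0(v)\in\conv C_v$.

Put $g(v)=g_0(v)+g_0(-v)$. By Lemma~\ref{lem:parity}, $g(v)=0$ for some $v$. Since $U_{-v}=U_v$, the set $C_v\cup C_{-v}$ is a union of at most two classes of $U_v$. It has $0$ in its convex hull, so it contains a cover. But a cover meets all $d\ge3$ classes, a contradiction.
\end{proof}

\subsection{From positive densities to arbitrary measures}

Given any probability measure $\mu$, convolve it with Gaussians to get measures $\mu_j$ with positive densities that converge weakly to $\mu$. Let $L_j$ be a line of depth at least $\theta$ for $\mu_j$. The sequence $(\mu_j)$ is tight, so all these lines meet a fixed ball. We may assume that they converge to a line $L$.

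Every closed halfspace $H\supset L$ is a limit of closed halfspaces $H_j\supset L_j$. Tightness and the portmanteau theorem give $\mu(H)\ge\limsup_j\mu_j(H_j)\ge\theta$. This completes the proof of Theorem~\ref{thm:lower}.

\section{Flats of fixed codimension}\label{sec:codim}

Fix $m\ge3$. All constants in this section depend only on $m$. We write a flat of codimension $m$ as $\{z:Az=b\}$, where $A$ is an $m\times d$ matrix with orthonormal rows. A point $z$ outside the flat is seen from it in the direction
\[
\omega(z)=\frac{Az-b}{|Az-b|}\in S^{m-1}.
\]
A flat of depth very close to $1/2$ must see much of the measure in nearly antipodal pairs of directions. We use more clusters than a flat has the freedom to pair up.

\subsection{Well separated clusters}

\begin{lemma}\label{lem:clusters}
There are constants $R,K,\gamma>0$ with the following property. For large $d$, put $n=\lceil Kd\log d\rceil$ and $\rho=\gamma n^{-1/(m-1)}$. There are $n$ balls in $\rr^d$ such that, for every $A$ and every $b$ with $|b|\le R$, some union $V$ of at least $3n/4$ of the balls satisfies
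\[
|Az|<R\ \text{ and }\ Az\ne b\ \text{ for all }z\in V,\qquad \dist\big(\omega(V),-\omega(V)\big)\ge\rho.
\]
\end{lemma}

\begin{proof}
Take balls of radius $n^{-3}$ centered at independent standard Gaussian points $p_1,\dots,p_n$. First fix $(A,b)$ with $|b|\le R$. Call an index $i$ \emph{bad} if
\[
|Ap_i|\ge R-1,\quad\text{or}\quad|Ap_i-b|<1/n,\quad\text{or}\quad|\omega(p_i)+\omega(p_j)|<2\rho\ \text{ for some }j<i.
\]
The vector $Ap_i$ is a standard Gaussian in $\rr^m$. Choose $R$ so that the first event has probability at most $2^{-10}$. The density of $\omega(p_i)$ is bounded in terms of $m$ and $R$. So, given $p_1,\dots,p_{i-1}$, the index $i$ is bad with probability at most
\[
2^{-10}+Cn^{-m}+Cn\rho^{m-1}.
\]
This is at most $2^{-8}$ if $\gamma$ is small and $d$ is large. The probability that at least $n/4$ indices are bad is then at most $2^n(2^{-8})^{n/4}=2^{-n}$.

The pairs $(A,b)$ have an $n^{-4}$-net, in the Euclidean metric, with at most $n^{5m(d+1)}$ elements. For $K$ large, $n^{5m(d+1)}2^{-n}\to0$ as $d\to\infty$. By Markov's inequality, the probability that some $|p_i|$ exceeds $n$ is at most $d/n$, which also tends to $0$. So we can fix points with $|p_i|\le n$ such that every pair in the net has fewer than $n/4$ bad indices.

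For an arbitrary pair, let $V$ be the union of the balls whose indices are not bad for the nearest pair of the net. Passing from that pair to $(A,b)$, and from $p_i$ to any point of its ball, moves both $Ap_i$ and $Ap_i-b$ by at most $3n^{-3}$. It moves the direction by at most $6n^{-2}<\rho/2$. The lemma follows.
\end{proof}

\subsection{An unbalanced halfspace}

The following estimate is a variant of the discrepancy bounds of Beck \cite{Beck} and Alexander \cite{Alexander}. We use the normalized uniform measure $da$ on $S^{m-1}$ and the operator
\[
(\mathcal H\psi)(\omega)=\int\sgn\langle a,\omega\rangle\,\psi(a)\,da.
\]
By the Funk--Hecke formula (see \cite{Rubin}), $\mathcal H$ acts on the spherical harmonics of odd degree $\ell$ as multiplication by
\[
\lambda_\ell=\kappa_m(-1)^{(\ell-1)/2}\,\frac{\Gamma(\ell/2)}{\Gamma((\ell+m)/2)},\qquad\kappa_m>0.
\]
In particular, $|\lambda_\ell|\ge c\,\ell^{-m/2}$.

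\begin{lemma}\label{lem:discrepancy}
Let $\nu$ be a probability measure on $S^{m-1}$ and let $0<\rho<1$. Suppose that a Borel set $E$ satisfies $\nu(E)\ge3/4$ and $\dist(E,-E)\ge\rho$. Then there is a unit vector $a$ with
\[
h(a):=\int\sgn\langle a,\omega\rangle\,d\nu(\omega)\le-c\rho^{m/2}.
\]
\end{lemma}

\begin{proof}
Let $E'$ be the $\rho/3$-neighborhood of $E$. Average $\mathbf 1_{E'}-\mathbf 1_{-E'}$ against a standard smooth, nonnegative, rotation-invariant kernel of radius $\rho/3$. This gives a smooth odd function $\varphi$ such that $|\varphi|\le1$, $\varphi=1$ on $E$, and $|\Delta^m\varphi|\le C\rho^{-2m}$, where $\Delta$ is the spherical Laplacian.

Expand $\varphi=\sum_\ell\varphi_\ell$ in spherical harmonics, all of odd degree, and put $\psi=\sum_\ell\varphi_\ell/\lambda_\ell$. Then $\mathcal H\psi=\varphi$. The eigenvalue of $-\Delta$ in degree $\ell$ is at least $\ell^2$, and $(\rho\ell)^m\le1+(\rho\ell)^{4m}$. Therefore
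\[
\|\psi\|_2^2\le C\sum_\ell\ell^m\|\varphi_\ell\|_2^2\le C\rho^{-m}\big(\|\varphi\|_2^2+\rho^{4m}\|\Delta^m\varphi\|_2^2\big)\le C'\rho^{-m}.
\]
By Fubini's theorem,
\[
\frac34-\frac14\le\int\varphi\,d\nu=\int\psi(a)h(a)\,da\le\|\psi\|_2\,\sup|h|.
\]
Since $h$ is odd, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codim}]
Let $\mu$ be the average of the uniform probability measures on the balls of Lemma~\ref{lem:clusters}. Consider a flat $\{Az=b\}$.

Suppose that $|b|>R$. The halfspace $\{\langle b,Az-b\rangle\ge0\}$ contains the flat, and all its points satisfy $|Az|>R$. By Lemma~\ref{lem:clusters}, applied to $(A,0)$, it has measure at most $1/4$.

Suppose that $|b|\le R$. Apply Lemma~\ref{lem:discrepancy} to the image of $\mu$ under $\omega$, with $E=\omega(V)$. The halfspace $\{\langle a,Az-b\rangle\ge0\}$ contains the flat. Since $\mu$ vanishes on hyperplanes, its measure is
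\[
\frac{1+h(a)}2\le\frac12-\frac c2\rho^{m/2}\le\frac12-c_m(d\log d)^{-\frac m{2m-2}}.\qedhere
\]
\end{proof}

Conjecture~\ref{conj} asks for depth at least $\frac12-\frac{m-1}{2(2d-m+1)}$ in this case. As $m/(2m-2)\le3/4$, it fails for all large $d$.

\begin{thebibliography}{BMN11}

\bibitem[Ale90]{Alexander} R. Alexander, \emph{Geometric methods in the study of irregularities of distribution}, Combinatorica \textbf{10} (1990).

\bibitem[BS18]{BS} I. B\'ar\'any and P. Sober\'on, \emph{Tverberg's theorem is 50 years old: a survey}, Bull. Amer. Math. Soc. \textbf{55} (2018), 459--492.

\bibitem[Bec84]{Beck} J. Beck, \emph{Sums of distances between points on a sphere --- an application of the theory of irregularities of distribution to discrete geometry}, Mathematika \textbf{31} (1984).

\bibitem[BKM18]{BKM} P. V. M. Blagojevi\'c, R. Karasev, and A. Magazinov, \emph{A center transversal theorem for an improved Rado depth}, Discrete Comput. Geom. \textbf{60} (2018).

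\bibitem[BMN10]{BMN10} B. Bukh, J. Matou\v{s}ek, and G. Nivasch, \emph{Stabbing simplices by points and flats}, Discrete Comput. Geom. \textbf{43} (2010).

\bibitem[BMN11]{BMN11} B. Bukh, J. Matou\v{s}ek, and G. Nivasch, \emph{Lower bounds for weak epsilon-nets and stair-convexity}, Israel J. Math. \textbf{182} (2011).

\bibitem[BN12]{BN} B. Bukh and G. Nivasch, \emph{Upper bounds for centerlines}, J. Comput. Geom. \textbf{3} (2012).

\bibitem[HS24]{HS} A. Hubard and P. Sober\'on, \emph{Bisecting masses with families of parallel hyperplanes}, arXiv:2404.14320.

\bibitem[Kla10]{Klartag} B. Klartag, \emph{On nearly radial marginals of high-dimensional probability measures}, J. Eur. Math. Soc. \textbf{12} (2010).

\bibitem[MP18]{MP} A. Magazinov and A. P\'or, \emph{An improvement on the Rado bound for the centerline depth}, Discrete Comput. Geom. \textbf{59} (2018).

\bibitem[Rad46]{Rado} R. Rado, \emph{A theorem on general measure}, J. London Math. Soc. \textbf{21} (1946).

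\bibitem[Rub99]{Rubin} B. Rubin, \emph{Inversion and characterization of the hemispherical transform}, J. Anal. Math. \textbf{77} (1999).

\end{thebibliography}

\end{document}
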